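# Uniqueness of irreducible desingularizations of cones, via the Euler vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li, Liu and Zhou proved that the total space of a negative line bundle is the only desingularization of its Grauert blow-down whose exceptional set is an irreducible hypersurface. We give a one-page proof that uses one differential form and one vector field. The same method answers a question of theirs: an irreducible exceptional set of any dimension is automatically smooth, and the desingularization is the total space of its normal bundle.

## 1. Introduction

Manifolds are complex and connected. Let $\pi:L\to M$ be a negative line bundle over a compact manifold. Identify $M$ with the zero section, and put $n=\dim L$. The *Grauert blow-down* [G] is a proper holomorphic map $\beta:L\to Z$ onto a complex space, with $\beta^{-1}(z_0)=M$ for a point $z_0$, which is biholomorphic over $Z\setminus\{z_0\}$. We use only these properties of $\beta$, so $Z$ need not be normal.

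A *desingularization* of $(Z,z_0)$ is a proper holomorphic map $f:X\to Z$ from a manifold, which is biholomorphic over $Z\setminus\{z_0\}$. The following is the main theorem of Deng, Li, Liu and Zhou [DLLZ, Theorem 1.4].

**Theorem A.** *Let $f:X\to Z$ be a desingularization such that $E=f^{-1}(z_0)$ is an irreducible hypersurface. Then*
$$\varphi=\beta^{-1}\circ f:X\setminus E\longrightarrow L\setminus M$$
*extends to a biholomorphism $X\to L$ over $Z$.*

Here $E$ may be singular, and $f$ is not assumed to be projective.

**The known proof.** The only earlier proof I know is that of [DLLZ]. It embeds $M$ in projective space by a very ample power $L^{-k}$ and passes to the branched cover $L\to L^k$. It then parametrizes the strict transforms in $X$ of the fibres of $L$. This shows that the minimal vanishing order along $E$ of the homogeneous coordinates is $k$, and that $\varphi$ extends to a surjection from an open subset of $X$ onto $L$. Sard's theorem and the nondegeneracy of injective holomorphic maps are used to show that this surjection is biholomorphic. Finally, the open subset is shown to be all of $X$.

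**What is new.** The proof in Section 3 uses no sections of powers of $L$, no projective embedding, no branched cover, no lifting of curves and no Sard theorem. The vanishing order of a single $n$-form shows that $\varphi$ is locally biholomorphic outside codimension two. The Euler vector field of $L$ therefore extends to $X$. Divided by an equation of $E$, it is transverse to $E$ everywhere, and its flow extends $\varphi$.

The method also gives a stronger result.

**Theorem B.** *Let $f:X\to Z$ be a desingularization such that $S=f^{-1}(z_0)$ is irreducible, of any dimension. Then $S$, with its reduced structure, is smooth. Moreover, $(X,S)$ is biholomorphic to the normal bundle $N_{S/X}$ with its zero section. Thus $N_{S/X}$ is negative and $f$ is its blow-down.*

This is proved in [DLLZ, Theorem 1.5] under the assumption that $S$ is smooth, and the authors ask whether that assumption can be dropped. Both theorems also apply to the blow-down of a negative vector bundle, since this is the blow-down of the tautological line bundle over its bundle of lines.

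**Sources of the ideas.** Comparing the orders of a top-degree form on two models is the usual discrepancy computation of birational geometry [KM, §2.3]. Recovering a bundle structure from an Euler field or a $\mathbb C^*$-action is in the spirit of [BB] and [BLM]; see [LL] for a recent use of such actions on symplectic resolutions. No result from these works is used here.

## 2. Textbook facts

We use the following four facts. For the background on analytic sets, see [F].

**(H) Hartogs extension.** On a manifold, holomorphic functions, and hence holomorphic vector fields, extend across analytic sets of codimension at least $2$. The zero set of a nonzero holomorphic function is empty or of pure codimension $1$.

**(O) Order of vanishing.** A hypersurface $E$ in a manifold has locally a reduced equation $h$, which divides every holomorphic function vanishing on $E$. If $E$ is irreducible, a nonzero holomorphic top-degree form $\omega$ on a connected neighbourhood of $E$ has an order $a=\operatorname{ord}_E\omega$. It is divisible by $h^a$ near every point of $E$, and by $h^{a+1}$ near no point of $E$.

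**(F) Flow box.** Suppose a holomorphic vector field $\eta$ is transverse to a smooth hypersurface $E$ at $x$. Then there are coordinates $(y,s)$ centred at $x$ in which $E=\{s=0\}$ and $\eta=\partial/\partial s$.

**(R) Indeterminacy has codimension at least two** [R]. Let $g:Y\to Z$ and $g':Y'\to Z$ be holomorphic maps from $n$-manifolds to a complex space, with $g'$ proper. Suppose both are biholomorphic over the complement of an analytic set $B\subsetneq Z$. Then $g'^{-1}\circ g$ extends holomorphically to $Y\setminus I$, for an analytic set $I\subset g^{-1}(B)$ of codimension at least $2$ in $Y$.

We recall the reason for (R). The closure $\Gamma$ of the graph is an $n$-dimensional irreducible component of $Y\times_ZY'$, and is proper over $Y$. The points at which the fibres of $\Gamma\to Y$ have positive dimension form an analytic set of dimension at most $n-1$. Its image $I$ is therefore analytic of dimension at most $n-2$. Over $y\notin I$ the fibre is finite; enclose its points in disjoint coordinate balls of $Y'$. For a small ball $U$ about $y$, the connected set $U\setminus g^{-1}(B)$ maps into their union, hence into one of them. Riemann's extension theorem now applies.

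## 3. Proof of Theorem A

Throughout, $h$ is a local reduced equation of $E$, and $t$ is the fibre coordinate in a local trivialization of $L$.

By (R), $\varphi$ extends to $X\setminus I$, where $I\subset E$ is analytic of codimension at least $2$ in $X$. Likewise $\psi=\varphi^{-1}$ extends to a neighbourhood of some point $p\in M$. By continuity, $\beta\varphi=f$ and $f\psi=\beta$. Hence $\varphi^{-1}(M)=E\setminus I$, and $\psi$ maps $M$ into $E$ near $p$.

### Step 1. The map $\varphi$ is locally biholomorphic on $X\setminus I$.

Embed a neighbourhood of $z_0$ in $\mathbb C^N$. Since $\beta$ is an immersion off $M$, some form $\omega=dz_{i_1}\wedge\dots\wedge dz_{i_n}$ has $\beta^*\omega\not\equiv0$ near $M$. Put
$$\omega_X=f^*\omega,\qquad \omega_L=\beta^*\omega,\qquad a=\operatorname{ord}_E\omega_X,\qquad b=\operatorname{ord}_M\omega_L .$$
Near $p$, the form $\omega_L=\psi^*\omega_X$ is divisible by $(h\circ\psi)^a$, hence by $t^a$. So $b\ge a$.

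Suppose the Jacobian determinant $J\varphi$ has a zero. Its zero set is a hypersurface contained in $E$, so it coincides with $E$ near some point of $E\setminus I$. There $\omega_X=\varphi^*\omega_L$ is divisible by $(t\circ\varphi)^b\,J\varphi$, hence by $h^{b+1}$. This gives $a\ge b+1$, a contradiction.

### Step 2. The map $\varphi$ extends holomorphically to $X$.

The Euler field $t\,\partial/\partial t$ does not depend on the trivialization, so it is defined on all of $L$. By Step 1 it pulls back to $X\setminus I$. By (H) the pull-back extends to a holomorphic vector field $\xi$ on $X$. This field vanishes on $E\setminus I$, which is dense in $E$, so it vanishes on $E$.

Fix any $x\in E$. Near $x$, write $\xi=h\eta$ with $\eta$ a holomorphic vector field. At a nearby point of $E\setminus I$, use $\varphi$ to identify $X$ locally with $L$. There $h=ut$ for a unit $u$, and
$$\eta(h)=\frac{\xi(h)}{h}=1+\frac{t}{u}\,\frac{\partial u}{\partial t}.$$
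So $\eta(h)=1$ on $E\setminus I$ near $x$. By continuity,
$$dh_x(\eta_x)=1 .$$
Thus $E$ is smooth at $x$, and $\eta$ is transverse to it.

By (F), choose coordinates $(y,s)\in P\times\Delta$ at $x$, with $P$ a polydisc and $\Delta$ a disc, such that $E=\{s=0\}$ and $\eta=\partial/\partial s$. The Euler field is tangent to the fibres of $\pi$. Hence $\pi\varphi(y,s)$ has zero $s$-derivative on the connected set $\Delta\setminus\{0\}$. Fixing $s_0\ne0$, we get
$$\pi\varphi(y,s)=\pi\varphi(y,s_0).$$
The right side is holomorphic on all of $P\times\Delta$. Shrink $P$ so that its values lie in an open set over which $L$ is trivial. The remaining component $t\circ\varphi$ of $\varphi$ is then a holomorphic function on $(P\times\Delta)\setminus I$, and it extends by (H). So $\varphi$ extends across $x$.

### Step 3. Conclusion.

The Jacobian of $\varphi:X\to L$ can vanish only on $I$, so by (H) it vanishes nowhere. Also $\varphi$ is proper, because $\beta\varphi=f$ is proper. A proper local biholomorphism is a covering. This covering has one sheet over $L\setminus M$, so it is a biholomorphism. ∎

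## 4. Proof of Theorem B

Let $r$ be the codimension of $S$. The case $r=1$ follows from Theorem A, so assume $r\ge2$. By (H), the Euler field on $X\setminus S\cong L\setminus M$ extends to a vector field $\xi$ on $X$.

Let $\sigma:Y\to X\setminus S_{\rm sing}$ be the blow-up along the connected manifold $S_{\rm reg}$, and let $D$ be its exceptional divisor. By (R), the map $\Phi=\beta^{-1}f\sigma$ extends to $Y\setminus I$, where $I\subset D$ has codimension at least $2$ in $Y$. Also $\psi=f^{-1}\beta$ extends near some $p\in M$, and there it maps $M$ into $S$.

**The map $\Phi$ is locally biholomorphic on $Y\setminus I$.** Define $\omega_X$, $\omega_L$ and $b$ as in Step 1. Let $w$ denote the coefficient of $\omega_X$ in local coordinates, and let $m$ be its multiplicity at a general point of $S$. By continuity of derivatives, $w$ has multiplicity at least $m$ at every point of $S$. The Jacobian of $\sigma$ has order $r-1$ along $D$, so
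$$a:=\operatorname{ord}_D\sigma^*\omega_X=m+r-1 .$$

Take coordinates $(y,t)$ on $L$ near $p$. The coefficient of $\omega_L=\psi^*\omega_X$ is $(w\circ\psi)\,J\psi$. For fixed $y$, we bound the order in $t$ of each factor.

- Since $\psi(y,0)\in S$, we have $w(\psi(y,t))=O(t^m)$.
- Since $\psi$ maps $M$ into $S$, the matrix $d\psi(y,0)$ has rank at most $\dim S+1=n-r+1$. After constant column operations, $r-1$ columns of $d\psi(y,t)$ vanish at $t=0$. Hence $J\psi(y,t)=O(t^{r-1})$.

Therefore $b\ge a$. As in Step 1, a zero of $J\Phi$ would give $a\ge b+1$. So $J\Phi$ has no zero.

**The set $S$ is smooth.** Let $g$ be a holomorphic function near a point of $S_{\rm reg}$. At points of $D\setminus I$, use $\Phi$ to identify $Y$ locally with $L$. Then
$$(\xi g)\circ\sigma=t\,\frac{\partial (g\circ\sigma)}{\partial t}.$$
So $(\xi g)\circ\sigma$ is divisible by $t$. If $g$ vanishes on $S$, then $(\xi g-g)\circ\sigma$ is divisible by $t^2$. The order of a function along $S_{\rm reg}$ equals the order of its pull-back along $D$. Hence, in coordinates $(u,v)$ with $S=\{v_1=\dots=v_r=0\}$,
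$$\xi(u_i)=O(|v|),\qquad \xi(v_j)=v_j+O(|v|^2).$$

Thus $\xi$ vanishes at each point of $S_{\rm reg}$, and its linear part there has characteristic polynomial $\lambda^{n-r}(\lambda-1)^r$. By continuity, both statements hold at every $x\in S$.

In particular, the linear part of $\xi$ at $x$ has rank at least $r$. So some $r$ components of $\xi$ have independent differentials at $x$. They define a smooth germ of dimension $n-r$ that contains the germ $(S,x)$. Since $(S,x)$ also has dimension $n-r$, the two germs are equal.

**The manifold $X$ is the normal bundle.** Now $Y$ is the blow-up $\mathrm{Bl}_SX$. By Theorem A, $\Phi:(Y,D)\to(L,M)$ is a biholomorphism. Its differential identifies $N_{D/Y}$ with $N_{M/L}=L$. Combining the two identifications gives a biholomorphism $Y\to N_{D/Y}$ that is the identity on $D$.

Put $F=N_{S/X}$. Then $D$ is the bundle of lines in $F$, and $N_{D/Y}$ is its tautological line bundle, whose total space is $\mathrm{Bl}_SF$. We have therefore obtained a biholomorphism $\mathrm{Bl}_SX\to\mathrm{Bl}_SF$ that matches the fibres of the two blow-down maps.

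These maps are proper and surjective, so the biholomorphism descends to a homeomorphism $X\to F$. This homeomorphism is the identity on $S$ and is biholomorphic off $S$. By Riemann's extension theorem it is biholomorphic everywhere. Under this identification $f$ contracts the zero section of $F$ to a point, so $F$ is negative in Grauert's sense. ∎

## 5. Two remarks

**Modifying a submanifold.** Section 3 also proves [DLLZ, Theorem 1.8]; compare [ES, Theorem 1.1] in the algebraic setting. Let $f:X\to W$ be a proper holomorphic map of manifolds that is biholomorphic over the complement of a connected closed submanifold $C$. Suppose that $E=f^{-1}(C)$ is an irreducible hypersurface. Then $f$ is isomorphic to the blow-up $\beta:\widetilde W\to W$ along $C$.

Indeed, let $a$ and $b$ be the orders of $Jf$ along $E$ and of $J\beta$ along $\beta^{-1}(C)$. Step 1 applies, with $\omega$ any local nowhere vanishing top-degree form on $W$. Step 2 uses neither compactness nor irreducibility, so it can be applied over each coordinate neighbourhood in $W$ adapted to $C$. There $\widetilde W$ is an open subset of the line bundle $\mathcal O(-1)\times\mathbb C^{\dim C}$, and the extension takes values in this subset because $\beta\varphi=f$. Step 3 is unchanged.

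**The cone structure is needed.** Step 1 holds for any two desingularizations of an isolated singularity whose exceptional sets are irreducible hypersurfaces. Uniqueness fails in that generality.

For example, blow up the origin of $\{xy=z^2-w^4\}\subset\mathbb C^4$. The exceptional divisor is a quadric cone. The total space has one singular point, the node $x'y'=z'^2-w^2$ at the vertex of that cone. In each of the two small resolutions of the node, the preimage of this Cartier divisor has pure codimension one, so it is an irreducible hypersurface. The two resolutions differ by a flop and are not isomorphic over the original singularity.

## References

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019), 281–312.

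[DLLZ] F. Deng, Y. Li, Q. Liu, X. Zhou, *Uniqueness of irreducible desingularization of singularities associated to negative vector bundles*, arXiv:2409.09402.

[ES] L. Ein, N. Shepherd-Barron, *Some special Cremona transformations*, Amer. J. Math. 111 (1989), 783–800.

[F] G. Fischer, *Complex Analytic Geometry*, Lecture Notes in Math. 538, Springer, 1976.

[G] H. Grauert, *Über Modifikationen und exzeptionelle analytische Mengen*, Math. Ann. 146 (1962), 331–368.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[LL] D. Li, Y. Li, *Isolated symplectic singularities admitting symplectic resolutions*, arXiv:2611.04630.

[R] R. Remmert, *Holomorphe und meromorphe Abbildungen komplexer Räume*, Math. Ann. 133 (1957), 328–370.
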